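\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\la}{\lambda}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\oo}{\mathbf{0}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\KO}{\widetilde{KO}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Op}{\operatorname{Op}}

\title{Global bifurcation of homoclinic trajectories of lattice dynamical systems}
\author{Claude}
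\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that twisted asymptotic Bloch bundles force a connected branch of homoclinic trajectories of all amplitudes in a family of nonautonomous systems on an infinite lattice, although the problem is not Fredholm and the nonlinearity has no internal symmetry. For families parametrized by spheres or tori, on lattices of dimension at most four, our condition on the bundles is sharp up to stabilization.
\end{abstract}

\section{Introduction}

Pejsachowicz and Skiba \cite{PS1,PS2} discovered that a loop of asymptotically hyperbolic discrete systems on $\R^d$ has, under natural assumptions, an unbounded branch of homoclinic trajectories if exactly one of its two asymptotic stable bundles is orientable. Skiba and Waterstraat \cite{SW1,SW2} obtained local bifurcation over general parameter spaces from the $J$-homomorphism (see also \cite{SSW}). Global results with one real parameter and weaker asymptotic hypotheses are proved in \cite{LPS,PoS}. All of this work, like the abstract theory behind it \cite{Al,Bar,Pe}, requires the linearized equation to define a Fredholm operator.

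That requirement excludes spatially extended systems, such as coupled map lattices and reaction--diffusion equations on $\R^D$. Their linearization commutes with the translations of a lattice $\Z^D$. On square summable functions such an operator is Fredholm only when it is invertible, so bifurcation has to come from the essential spectrum. The Fourier transform turns the asymptotic bundles into Bloch bundles over the product of the parameter space and the torus of wave vectors. The wave vector is not a parameter of the nonlinear problem, however, because the nonlinearity mixes all wave vectors.

We prove that the twisting of these bundles forces a global branch all the same. The lattice may have any dimension, and the parameter space may be any connected finite complex. For a loop of systems on a chain, the orientability invariant of \cite{PS1} is joined by an integer, a Chern number, and each of its nonzero values forces a branch. For a loop of systems on $\Z^5$ there is a further Chern number, which forces a branch whenever it is not divisible by $48$. We also prove a converse, which covers all spheres and tori when $D\le4$.

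Our approach is to let the parameter vary slowly over a large periodic lattice. This gives a finite dimensional problem, at the cost of one dimension of the parameter space for each direction of the lattice. In general there are not enough dimensions to spend. We obtain them by showing that families without a global branch can be pulled back along \emph{stable} maps, and then applying Adams periodicity.

Slow variation of parameters is a familiar device in the linear theory of topological insulators \cite{TK,Th}. The use of periodicity to recover low dimensional classes from highly connected spaces is the idea behind the functor of Bousfield and Kuhn (see \cite{Ku}). Chern numbers of nonlinear lattices were studied in \cite{So}, for gauge invariant eigenvalue problems. To our knowledge, no bifurcation theorem based on Bloch bundles was available for general nonlinearities.

Section 2 describes the systems and their invariant and states the results. Section 3 contains an index theorem for slowly varying projections and a lemma from stable homotopy. In Section 4 we eliminate time and arrive at a stationary equation with a compactness property that replaces properness. Section 5 studies such equations. The main theorems are proved in Section 6, and Section 7 gives an example.

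\section{The main theorem}

A \emph{complex} is a connected finite CW complex with a vertex $*$ as base point. The parameter space $\Lambda$ is a complex with base point $\la_0$.

Fix $D\ge0$. For a real Banach space $V$, let $\ell^\infty(V)$ be the space of bounded maps $x\colon\Z^D\to V$, with the supremum norm $\|x\|$ and the translations $(\tau_lx)(l')=x(l+l')$. Bounded subsets of $\ell^\infty(V)$ carry the topology of pointwise convergence. The main case is $V=\R^d$.

A \emph{kernel} from $V$ to $V'$ is an absolutely summable family $a=(a[l])_{l\in\Z^D}$ of operators $V\to V'$, each a norm limit of operators of finite rank. Kernels carry the $\ell^1$-norm. The action and the \emph{symbol} of $a$ are
\[
(ax)(l)=\sum_{l'}a[l']\,x(l+l'),\qquad
\hat a(k)=\sum_l a[l]\,e^{ik\cdot l},\quad k\in\T^D=(\R/2\pi\Z)^D .
\]
A \emph{family of lattice maps} over a compact metric space $X$ is a map $F\colon X\times\ell^\infty(V)\to\ell^\infty(V')$ of the form
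\[
F(\la,x)(l)=f(\la,\tau_lx),
\]
where, for each bounded set $B$, the map $f$ is continuous on $X\times B$ and $f(X\times B)$ is relatively compact. It is \emph{differentiable at zero} if $\|F(\la,x)-a(\la)x\|=o(\|x\|)$ uniformly in $\la$, for some continuous family of kernels $a$. Both classes of maps contain the continuous families of kernels and are closed under composition.

We study the equation
\begin{equation}\label{sys}
x_{n+1}=F_n(\la,x_n),\qquad n\in\Z,\quad x_n\in\ell^\infty(V).
\end{equation}
The \emph{amplitude} of a trajectory $\xx=(x_n)$ is $\sup_n\|x_n\|$. The trajectory is \emph{homoclinic} if $\|x_n\|\to0$ as $|n|\to\infty$. Let $\bar\Z=\Z\cup\{\pm\infty\}$ be the two point compactification, and let $R>0$. Our assumptions are modelled on those of \cite{PS1}. The last one is stated for bounded trajectories, as in \cite{PoS}.

\begin{enumerate}
\item[$(A1)$] $F$ extends to a family of lattice maps over $\bar\Z\times\Lambda$ which is differentiable at zero, with derivative $a_n(\la)$.
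\item[$(A2)$] The operators $\hat a_{+\infty}(\la,k)$ and $\hat a_{-\infty}(\la,k)$ have no eigenvalues of modulus one. They have equally many eigenvalues of modulus greater than one, counted with multiplicity.
\item[$(A3)$] The system $x_{n+1}=a_n(\la_0)x_n$ has no nonzero bounded trajectory, and $x_{n+1}=F_n(\la_0,x_n)$ has no nonzero trajectory of amplitude at most $R$.
\item[$(A4)$] For every $\la$, the two limit systems $x_{n+1}=F_{\pm\infty}(\la,x_n)$ have no nonzero trajectory of amplitude at most $R$.
\end{enumerate}

\begin{remark}
Assumption $(A1)$ holds for $C^1$ coupled map lattices of finite range which fix $0$ and converge in $C^1_{\rm loc}$, uniformly in $\la$, as $n\to\pm\infty$. By the usual Gaussian and smoothing estimates, it also holds, with $V=C([0,1]^D,\R^d)$, for the time one maps of $u_t=\Delta u+g(\la,t,z,u)$ on $\R^D$. Here $g$ is $\Z^D$-periodic in $z$ and vanishes at $u=0$, the functions $g$ and $\partial_ug$ are continuous for $t\in[-\infty,\infty]$, and $\partial_ug$ is bounded.
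\end{remark}

The generalized eigenvectors of $\hat a_{\pm\infty}(\la,k)$ with eigenvalues outside the unit disk form complex vector bundles $E^u(\pm\infty)$ over $\Lambda\times\T^D$, the \emph{asymptotic Bloch bundles}. Conjugation sends the fiber over $(\la,k)$ to the fiber over $(\la,-k)$, so they are Real bundles in the sense of Atiyah \cite{At}. Put
\begin{equation}\label{xi}
\xi=[E^u(-\infty)]-[E^u(+\infty)]\in KR(\Lambda\times\T^D).
\end{equation}
If $\dim V<\infty$, this equals the difference $[E^s(+\infty)]-[E^s(-\infty)]$ of the stable bundles.

For a complex $X$, let $K_D(X)$ be the group of classes in $KR(X\times\T^D)$ which vanish on $\{*\}\times\T^D$. Assumptions $(A1)$, $(A2)$ and the linear part of $(A3)$ imply $\xi\in K_D(\Lambda)$; see Lemma \ref{reduced}. The torus splits stably into spheres, so Real periodicity \cite{At} gives a decomposition
\begin{equation}\label{split}
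K_D(X)\cong\bigoplus_{I\subset\{1,\dots,D\}}\KO^{|I|}(X),\qquad \zeta\mapsto(\zeta_I),
\end{equation}
which is natural for stable maps. The summand $I$ consists of the classes pulled back from $X\times\T^I$ which vanish on $\{k_\nu=0\}$ for every $\nu\in I$.

For each odd prime $p$ fix an integer $r$ generating $(\Z/p^2)^\times$, and take $r=3$ for $p=2$. The Adams operation $\psi^r$ is a stable operation on $\KO^*(X)\otimes\Z_p$, where $\Z_p$ is the ring of $p$-adic integers. For $\eta\in\KO^j(X)$ we write $J(\eta)=0$ if
\begin{equation}\label{J}
\eta\otimes1\in(\psi^r-1)\bigl(\KO^j(X)\otimes\Z_p\bigr)\quad\text{for every prime }p.
\end{equation}
The notation rests on the theorems of Adams and Quillen \cite{Ad,Qu}: when $j=0$, condition \eqref{J} holds for $\eta=[E]-[E']$ if and only if the sphere bundles of $E$ and $E'$ are stably fiber homotopy equivalent. We write $J(\xi)\ne0$ if \eqref{J} fails for at least one component $\xi_I$.

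Let $\cS$ be the set of homoclinic solutions $(\la,\xx)$ of \eqref{sys}, with the topology of $\Lambda\times V^{\Z\times\Z^D}$. Let $\cS_R$ consist of those of amplitude at most $R$, and let $\cT_0=\Lambda\times\{\oo\}$ be the trivial branch.

\begin{theorem}\label{A}
Assume $(A1)$--$(A4)$ and $J(\xi)\neq0$. Then the connected component of $\cT_0$ in $\cS_R$ contains a solution of amplitude exactly $R$. Moreover:
\begin{itemize}
\item[\rm[i]] If $(A3)$ and $(A4)$ hold for all $R$, then the component of $\cT_0$ in $\cS$ is unbounded and contains solutions of every amplitude.
\item[\rm[ii]] Assumptions $(A1)$, $(A2)$ and the linear part of $(A3)$ imply $(A3)$ and $(A4)$ for all small $R$. Under these assumptions alone, $J(\xi)\ne0$ therefore gives homoclinic solutions of every sufficiently small amplitude.
\end{itemize}
\end{theorem}

The class $\xi$ does not change when the same hyperbolic block is added to both limit systems. With this freedom the theorem has a converse.

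\begin{theorem}\label{B}
Let $\Lambda$ be stably homotopy equivalent to a wedge of spheres of dimensions at least $D-3$, or let it be the $D$-fold suspension of a complex. Let $a_{\pm\infty}$ be continuous families of kernels satisfying $(A2)$, with $\xi\in K_D(\Lambda)$ and $J(\xi)=0$.

Then there are $m$, a family of kernels $b$ on $\R^m$, and a system on $\ell^\infty(V\oplus\R^m)$ with limit systems $a_{\pm\infty}\oplus b$, which satisfies $(A1)$--$(A4)$ for all $R$ and has no nonzero bounded trajectory for any $\la$.
\end{theorem}

For $D\le4$ this includes all spheres, tori and closed orientable surfaces. Compare Ize's converse theorem \cite{Iz} for finite dimensional multiparameter problems.

On a sphere the condition is explicit. The group $\KO^j(S^q)=\pi_{q-j}KO$ is $\Z/2$ for $q-j\equiv1,2 \pmod 8$, is $\Z$ for $q-j=4s$, and is zero otherwise. On $\Z/2$ the operation $\psi^3$ is the identity. On $\Z$, the operation $\psi^r$ is multiplication by $r^{2s}$. For $s\neq0$, the $p$-adic valuation of $r^{2s}-1$ equals that of the denominator $m_s$ of $B_{2|s|}/4|s|$, where $B_2=1/6$, $B_4=-1/30,\dots$ are the Bernoulli numbers \cite[II]{Ad}.

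Complexification multiplies the generator of $\pi_{4s}KO$ by $2$ for odd $s$ and by $1$ for even $s$. Accordingly, put $n_s=2m_s$ for odd $s$, $n_s=m_s$ for even $s\ne0$, and $n_0=0$. Thus $n_{\pm1}=48$, $n_{\pm2}=240$ and $n_{\pm3}=1008$.

\begin{corollary}\label{spheres}
Let $\Lambda=S^q$ and $c_I=\langle\operatorname{ch}\xi,[S^q\times\T^I]\rangle$. Then $J(\xi)\ne0$ if and only if, for some $I$, one of the following holds:
\begin{itemize}
\item[\rm(a)] $q-|I|\equiv1,2\pmod8$ and $\xi_I\neq0$;
\item[\rm(b)] $q-|I|=4s$ with $s\in\Z$, and $c_I\notin n_s\Z$.
\end{itemize}
\end{corollary}

For $\Lambda=S^1$ and $D=0$ this is the condition of \cite{PS1}. For $\Lambda=S^1$ and $D\le4$ it says simply that $\xi\ne0$. We do not prove a converse outside the range of Theorem \ref{B}. In particular, for $\Lambda=S^1$ and $D=5$ we do not know whether $c_{\{1,\dots,5\}}=48$ forces bifurcation.

\section{The index bundle}

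Let $\cA_D$ be the real convolution algebra $\ell^1(\Z^D)$. An \emph{idempotent over $X$} is a continuous map $P\colon X\to M_d(\cA_D)$ with $P^2=P$. The range of its symbol is a Real bundle, whose class we denote by $[P]$.

By Wiener's lemma, $C(X,\cA_D)$ is dense and inverse closed in the algebra of Real continuous functions on $X\times\T^D$. Hence the two algebras have the same projective modules \cite{Sw}, and
\[
K_0(C(X,\cA_D))=KR(X\times\T^D).
\]
In particular, each class in $K_D(X)$ has the form $[P]-[P(*)]$. Idempotents with equal classes become conjugate, and homotopic, after identity and zero blocks are added.

We need an explicit Bott class, which is the charge pump of \cite{Th}. Choose a continuous $\alpha\colon[0,1]\to[0,\pi/2]$ equal to $0$ near $0$ and $1$ and equal to $\pi/2$ near $1/2$. For $D=1$, let $U(y)$ be the kernel from $\R$ to $\R^2$ with symbol
\[
\begin{pmatrix}\cos\alpha(y)\\ \sin\alpha(y)\end{pmatrix}\quad(y\le\tfrac12),\qquad
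\begin{pmatrix}e^{ik}\cos\alpha(y)\\ \sin\alpha(y)\end{pmatrix}\quad(y\ge\tfrac12).
\]
Then
\begin{equation}\label{pump}
U(y)^*U(y)=1,\qquad U(1)=U(0)\tau_1 .
\end{equation}
So $e=UU^*$ is an idempotent over the circle $C=\R/\Z$. The class $\beta=[e]-1$ vanishes on $\{y=0\}$ and on $\{k=0\}$ and has Chern number $\pm1$. It is therefore the Real Bott class, up to sign.

For $|I|=j$, let $U_I$, $e_I$ and $\beta_I$ be the products of $j$ copies of $U$, $e$ and $\beta$, one for each direction in $I$. By periodicity, for any complex $W$ the map $\eta\mapsto\eta\beta_I$ identifies $\KO(W)$ with the summand $I$ of $K_D(S^j\wedge W)$. We choose the signs in \eqref{split} so that $(\eta\beta_I)_I=\eta$ under the identification $\KO^j(S^j\wedge W)=\KO(W)$.

Now let $D=j$, and let $a\colon C^j\times W\to M_d(\cA_j)$ be continuous. On the finite dimensional space of those $u\in\ell^\infty(\R^d)$ which have period $M$ in all directions, define a family of operators, parametrized by $w\in W$, by
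\[
(\Op_M(a)u)(l)=\sum_{l'}a(l/M,w)[l']\,u(l+l').
\]
Its norm is at most $\sup\|a\|$, and
\begin{multline*}
\|\Op_M(a)\Op_M(b)-\Op_M(ab)\|\\
\le\sup_{y,w}\sum_{l}\bigl|a(y,w)[l]\bigr|\,\|b(y+l/M,w)-b(y,w)\|.
\end{multline*}
The right side tends to $0$ as $M\to\infty$, because $b$ is uniformly continuous and the tails of $a$ are uniformly small.

Thus, if $P$ is an idempotent and $A=\Op_M(P)$, then for large $M$
\[
P_M=\tfrac12+(A-\tfrac12)\bigl(1+4(A^2-A)\bigr)^{-1/2}
\]
is a continuous family of projections, and
\begin{equation}\label{close}
\sup_w\|P_M-\Op_M(P)\|\to0 .
\end{equation}
Its range is a real vector bundle over $W$. Families over $S^j\wedge W$ will be regarded as families over $C^j\times W$, through the map which collapses the sets $\{y_\nu=0\}$ and $\{w=*\}$.

The next theorem is a real, parametrized form of the lattice index theorem (see \cite{Ya}). We give a direct proof.

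\begin{theorem}\label{index}
Let $P,Q$ be idempotents over $S^j\wedge W$ with $\zeta=[P]-[Q]\in K_j(S^j\wedge W)$. Then, for all large $M$,
\[
[\im P_M]-[\im Q_M]=\zeta_{\{1,\dots,j\}}\in\KO(W).
\]
\end{theorem}

\begin{proof}
The construction of $P_M$ respects direct sums, and for large $M$ it applies to any given homotopy of idempotents over $C^j\times W$. Hence any linear relation between classes $[P]$ holds between the classes $[\im P_M]$ for large $M$. We may therefore treat each summand of \eqref{split} separately, using representatives of our choice.

Suppose that $\zeta$ lies in a summand $I$ which omits an index, say $1$. Then $\zeta=[P]-[P(*)]$, where the symbol of $P$ does not depend on $k_1$. The operator $P_M$ is a direct sum over $l_1\in\Z/M$. Its summands arise by applying the construction in the other $j-1$ variables, with $y_1=l_1/M$ frozen. Our estimates are uniform in $y_1$, so we can move $y_1$ to $0$, where $P=P(*)$. Hence $\im P_M\cong\im P(*)_M$, and both sides vanish.

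It remains to treat $\zeta=\eta\beta_{\{1,\dots,j\}}$. First take $j=1$. Write $A_l,B_l$ for the two basis vectors at the site $l\in\Z/M$, and put $\alpha_l=\alpha(l/M)$. For large $M$ the $M+1$ vectors
\begin{gather*}
\cos\alpha_l\,A_l+\sin\alpha_l\,B_l\quad(0\le l\le M/2),\\
\cos\alpha_l\,A_{l-1}+\sin\alpha_l\,B_l\quad(M/2<l<M),\qquad A_{M-1}
\end{gather*}
are orthonormal. The orthogonal projection onto their span and $\Op_M(e)$ both couple only neighboring sites, and their entries differ by $o(1)$ uniformly. So $e_M$ has rank $M+1$.

For general $j$, let $p_0$ be a family of real projection matrices over $W$. The operator $\Op_M(e_I\otimes p_0)$ is the tensor product of $p_0$, of $|I|$ copies of $\Op_M(e)$, and of $j-|I|$ identity matrices of size $M$. Nearby families of projections have isomorphic ranges, so
\[
[\im(e_I\otimes p_0)_M]=(M+1)^{|I|}M^{j-|I|}[\im p_0].
\]
Expanding $\beta_{\{1,\dots,j\}}=\sum_I(-1)^{j-|I|}[e_I]$, we find that $\zeta$ is sent to $((M+1)-M)^j\eta=\eta$.
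\end{proof}

The parameter space $\Lambda$ need not receive any useful map from a $j$-fold suspension. It always receives enough stable maps.

\begin{lemma}\label{detect}
Let $X$ be a complex and let $\eta\in\KO^j(X)$ satisfy $J(\eta)\ne0$. Then there are a complex $W$ and a stable map $g$ from $S^j\wedge W$ to $X$ such that $g^*\eta\in\KO(W)$ satisfies $J(g^*\eta)\neq0$.
\end{lemma}

\begin{proof}
Choose a prime $p$ for which \eqref{J} fails. Let $\mathcal H^*$ be the reduced cohomology theory represented by the cofiber of $\psi^r-1$ on the $p$-completion of $KO$. The image $\delta$ of $\eta$ in $\mathcal H^j(X)$ is nonzero. This group is a finitely generated $\Z_p$-module, so $\delta$ is not divisible by $p^m$ for some $m$.

Let $Y=S^{-1}\cup_{p^m}e^0$ be the fiber of the stable map $p^m\colon S^0\to S^0$. By the exact sequence
\[
\mathcal H^j(X)\xrightarrow{\;p^m\;}\mathcal H^j(X)\longrightarrow\mathcal H^j(X\wedge Y),
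\]
$\delta$ stays nonzero on $X\wedge Y$.

There are $t>0$ and a stable map $\Sigma^tY\to Y$ which induces an isomorphism in $K$-theory (\cite[IV]{Ad}, \cite[Theorem 9]{HS}). Its cofiber is acyclic for $K$, hence for $KO$, and hence for $\mathcal H$. Consequently $\delta$ stays nonzero under all the composites
\[
g\colon X\wedge\Sigma^{Nt}Y\to X\wedge Y\to X .
\]
If $n=Nt-j\ge2$, the source of $g$ is $S^j\wedge W$ for the complex $W=X\wedge(S^{n-1}\cup_{p^m}e^n)$. Since $g^*\delta\ne0$, condition \eqref{J} fails for $g^*\eta$.
\end{proof}

\section{Compactness and the stationary equation}

\begin{definition}
A \emph{stationary family} over a complex $X$ is a triple $(P,Q,\Phi)$. Here $P,Q\colon X\to M_d(\cA_D)$ are idempotents whose symbols have equal rank, and $\Phi$ is a family of lattice maps of $\ell^\infty(\R^d)$ over $X$ such that $\Phi(*,\cdot)$ is a kernel. The \emph{class} of the family is $[P]-[Q]$. A \emph{zero} at $\la$ is a solution $u$ of
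\[
P(\la)u=u,\qquad Q(\la)\Phi(\la,u)=0 .
\]
The family is \emph{confined} if there are $c>0$ and a function $h\colon X\times\ell^\infty(\R^d)\to[0,\infty)$, continuous on bounded sets, such that:
\begin{itemize}
\item[$(C1)$] $h(\la,u)\ge c|u(0)|$ for all $\la$ and $u$, and $h(*,0)=0$;
\item[$(C2)$] if $u$ is a zero at $\la$ and $h(\la,\tau_lu)\le1$ for all $l$, then $h(\la,u)<1$.
\end{itemize}
It is \emph{zero-free} if $\Phi$ is differentiable at zero and $u=0$ is the only zero at every $\la$.
\end{definition}

A zero-free family is confined, with $h=|u(0)|$. We will show that a confined family also arises whenever the conclusion of Theorem \ref{A} fails.

\begin{lemma}\label{base}
A confined family has no zero $u\neq0$ at $*$, and its class lies in $K_D(X)$.
\end{lemma}

\begin{proof}
Let $u\ne0$ be a zero at $*$. By linearity, so is every $tu$. The function $t\mapsto\sup_lh(*,t\tau_lu)$ is continuous, because closed balls are compact. It vanishes at $0$ and is unbounded by $(C1)$, so it equals $1$ for some $t$. A suitable limit $u'$ of translates of $tu$ is then a zero with $h(*,\tau_lu')\le1=h(*,u')$ for all $l$. This contradicts $(C2)$.

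Now apply the first assertion to the real and imaginary parts of plane waves $e^{ik\cdot l}v$. It follows that, at $*$, the symbol of $Q\Phi$ maps $\im\hat P$ injectively into $\im\hat Q$. The ranks agree, so this is an isomorphism of Real bundles.
\end{proof}

We return to \eqref{sys}. By the theorem of Bochner and Phillips \cite{BP}, an absolutely summable operator sequence whose symbol is everywhere invertible has an absolutely summable inverse. By $(A2)$, this applies to $z-a_{\pm\infty}(\la)$ for $|z|=1$. Hence the unstable Riesz projections $\Pi_\pm(\la)$ are continuous families of kernels.

The powers of $a_{\pm\infty}$ on $\Ker\Pi_\pm$, and its negative powers on $\im\Pi_\pm$, decay exponentially, uniformly in $\la$. Thus a bounded forward trajectory of $a_{\pm\infty}$ lies in $\Ker\Pi_\pm$, and a bounded backward trajectory lies in $\im\Pi_\pm$. A bounded entire trajectory is zero.

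These projections can be replaced by matrix idempotents. Using a partition of unity, approximate $\Pi=\Pi_\pm$ uniformly by a product $\iota'\rho'$ of continuous families of kernels, with $\rho'$ from $V$ to some $\R^d$ and $\iota'$ from $\R^d$ to $V$. Then $\Pi\iota'\rho'\Pi$ has an inverse $z$ in the corner algebra with unit $\Pi$. Put $\iota=\Pi\iota'$ and $\rho=\rho'z$. With the same $d$ for both signs we get
\begin{equation}\label{matrix}
\iota_\pm\rho_\pm=\Pi_\pm,\qquad\Pi_\pm\iota_\pm=\iota_\pm,\qquad\rho_\pm\Pi_\pm=\rho_\pm .
\end{equation}
So $P_\pm=\rho_\pm\iota_\pm$ are idempotents over $\Lambda$, the map $\iota_\pm$ identifies $\im P_\pm$ with $\im\Pi_\pm$, and $\xi=[P_-]-[P_+]$.

Define the rescaled maps
\[
F^s_n(\la,x)=s^{-1}F_n(\la,sx)\quad(0<s\le1),\qquad F^0_n(\la,x)=a_n(\la)x .
\]
By $(A1)$, $F^s\to F^0$ uniformly on bounded sets as $s\to0$. Hence $F^s_n$ is a family of lattice maps over $[0,1]\times\bar\Z\times\Lambda$. All trajectories of amplitude at most $R$, for all systems built from these maps, therefore take their values in one compact subset of $V$. Every sequence of them has a pointwise convergent subsequence, and we can pass to the limit in the equations. Below we pass to subsequences without comment.

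\begin{lemma}\label{reduced}
Assume $(A1)$, $(A2)$ and the linear part of $(A3)$. Then $(A3)$ and $(A4)$ hold for all small $R$, and $\xi\in K_D(\Lambda)$.
\end{lemma}

\begin{proof}
Suppose that there are nonzero trajectories $\xx^\nu$, of $F(\la_0,\cdot)$ or of limit systems, with amplitudes $s_\nu\to0$. Then $\xx^\nu/s_\nu$ solves the system rescaled by $s_\nu$, and its value at some point $(n_\nu,l_\nu)$ has norm at least $1/2$. Translate by $l_\nu$, and also by $n_\nu$ if $|n_\nu|\to\infty$. The limit is a nonzero bounded trajectory of $a_n(\la_0)$ or of some $a_{\pm\infty}(\la)$, which is impossible.

Next, replace $a_n(\la_0)$ by $a_{\pm\infty}(\la_0)$ for $\pm n>T$. The same limiting argument shows that for large $T$ this linear system has no nonzero bounded trajectory. So $\Pi_+a_T\cdots a_{-T}$ is injective on $\im\Pi_-$ at $\la_0$. As in Lemma \ref{base}, its symbol is an isomorphism between the two Bloch bundles over $\{\la_0\}\times\T^D$.
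\end{proof}

\begin{lemma}\label{compact}
Assume $(A1)$ and $(A4)$. Then $\|x_n\|\to0$ as $|n|\to\infty$, uniformly over all solutions of amplitude at most $R$. The set $\cS_R$ is compact, and
\[
Z=\{(\la,\xx)\in\cS_R:\ \sup\nolimits_n|x_n(0)|=R\}
\]
is closed.
\end{lemma}

\begin{proof}
If $|x^\nu_{n_\nu}(l_\nu)|\ge\varepsilon>0$ with $n_\nu\to\pm\infty$, then the translates by $(n_\nu,l_\nu)$ converge to a trajectory forbidden by $(A4)$. This gives the uniform decay. Hence $\cS_R$ consists of all solutions of amplitude at most $R$, so it is compact, and $\sup_n|x_n(0)|$ is continuous on it.
\end{proof}

Let
\[
\Lambda'=(\Lambda\times\{1\})\cup(\{\la_0\}\times[0,1]),\qquad *=(\la_0,0).
\]
The projection $\Lambda'\to\Lambda$ is a pointed homotopy equivalence, and we use it to regard $P_\pm$ and $\xi$ as objects over $\Lambda'$.

\begin{proposition}\label{reduction}
Assume $(A1)$--$(A4)$. If the component of $\cT_0$ in $\cS_R$ does not meet $Z$, then there is a confined family over $\Lambda'$ with class $\xi$.
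\end{proposition}

\begin{proof}
In a compact metric space, a component is the intersection of its open and closed neighborhoods. So there is an open and closed set $O\subset\cS_R$ which contains $\cT_0$ and misses $Z$. By Tietze's theorem there is a continuous $h_0\colon\Lambda\times V^{\Z\times\Z^D}\to[0,2]$ equal to $0$ on $O$ and to $2$ on $\cS_R\setminus O$.

We switch the nonlinearity off slowly. For an integer $T>0$ put $s_n=\min\{1,\max\{0,2-|n|/T\}\}$. For $\mu=(\la,\sigma)\in\Lambda'$ let
\[
G_n=F_n^{\sigma s_n}(\la,\cdot)\quad(|n|\le T),\qquad
G_n=F_{\pm\infty}^{\sigma s_n}(\la,\cdot)\quad(\pm n>T).
\]
Then $G_n=a_{\pm\infty}(\la)$ for $\pm n\ge2T$. Given $u\in\ell^\infty(\R^d)$, define $\xx=\xx(\mu,u)$ by
\begin{align*}
x_n&=a_{-\infty}^{\,n+2T}\iota_-u&&(n\le-2T),\\
x_{n+1}&=G_n(x_n)&&(-2T\le n<2T),\\
x_n&=a_{+\infty}^{\,n-2T}(1-\Pi_+)x_{2T}&&(n>2T),
\end{align*}
where negative powers are taken on $\im\Pi_-$. This construction commutes with translations.

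Put $\Phi(\mu,u)=\rho_+x_{2T}$. At $*$ all the $G_n$ are linear, so $(P_-,P_+,\Phi)$ is a stationary family with class $\xi$. If $u$ is a zero, then \eqref{matrix} gives $\Pi_+x_{2T}=0$ and $u=\rho_-x_{-2T}$. In particular, $\xx$ is then a trajectory of $(G_n)$.

Choose $b>\sup\|\rho_-\|$ and set
\[
h(\mu,u)=\max\Bigl\{h_0(\la,\xx),\ \frac1R\sup_n|x_n(0)|,\ \frac{|u(0)|}{2bR}\Bigr\}.
\]
Since $x_n$ decays exponentially, the supremum is attained and $h$ is continuous on bounded sets. Condition $(C1)$ is clear. We claim that $(C2)$ holds for large $T$.

If it does not, then for a sequence $T\to\infty$ there are zeros $u^T$ at points $\mu_T=(\la_T,\sigma_T)$ with $h(\mu_T,\tau_lu^T)\le1=h(\mu_T,u^T)$ for all $l$. The corresponding trajectories $\xx^T$ have amplitude at most $R$, so the third term in $h$ is at most $1/2$.

Let $(\mu_T,\xx^T)\to((\la,\sigma),\xx)$. Then $\xx$ is a trajectory of $F^\sigma(\la,\cdot)$, and $h_0(\la,\xx)\le1$. If $\sigma<1$, then $\la=\la_0$, and $\xx=\oo$ by $(A3)$. In either case $(\la,\xx)\in\cS_R$, and therefore $(\la,\xx)\in O$. Thus $h_0(\la_T,\xx^T)\to0$, and for large $T$ we must have $|x^T_{n_T}(0)|=R$ for some $n_T$.

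If the sequence $n_T$ is bounded, then $(\la,\xx)\in O\cap Z$, which is impossible. If $n_T\to\pm\infty$, translate time by $n_T$. Because $|s_{n+1}-s_n|\le1/T$, the limit is a trajectory of $F^s_{\pm\infty}(\la,\cdot)$ for a single $s\in[0,1]$, and it has amplitude $R$. For $s>0$, multiplying it by $s$ contradicts $(A4)$. For $s=0$ it contradicts hyperbolicity.
\end{proof}

\section{Confined families}

The first result turns a confined family into a map of finite dimensional sphere bundles.

\begin{proposition}\label{modulation}
Let $W$ be a complex, and let $\zeta$ be the class of a confined family over $S^j\wedge W$. Then $J(\zeta_I)=0$ whenever $|I|=j$.
\end{proposition}

\begin{proof}
Restrict the family and $h$ to configurations which depend only on the coordinates in $I$. We obtain a confined family on $\Z^I$, whose class is the restriction of $\zeta$ to $\T^I$. So we may assume that $D=j$ and $I=\{1,\dots,j\}$. For $M$-periodic $u$ put
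\[
\Phi_M(w,u)(l)=\Phi\bigl((l/M,w),u\bigr)(l),\qquad
H_M(w,u)=\max_lh\bigl((l/M,w),\tau_lu\bigr).
\]
We claim that for large $M$ there is no pair $(w,u)$ with
\begin{equation}\label{boundary}
P_M(w)u=u,\qquad Q_M(w)\Phi_M(w,u)=0,\qquad H_M(w,u)=1 .
\end{equation}

Suppose that such pairs $(w_M,u_M)$ exist for a sequence $M\to\infty$, with the maximum in $H_M$ attained at $l_M$. By $(C1)$, $\|u_M\|\le1/c$. We may assume that $(l_M/M,w_M)\to\la$ in $C^j\times W$ and that $\tau_{l_M}u_M\to u$ pointwise.

For each fixed $l$, the parameter used at the site $l_M+l$ also tends to $\la$. Hence $\tau_{l_M}\Phi_M(w_M,u_M)\to\Phi(\la,u)$ pointwise and boundedly. By \eqref{close} and dominated convergence, $u$ is a zero at $\la$. Moreover $h(\la,\tau_lu)\le1=h(\la,u)$ for all $l$. This contradicts $(C2)$ and proves the claim.

Fix a large $M$. For $u\in\im P_M(w)$ put
\[
\Psi(w,u)=\frac{Q_M(w)\Phi_M(w,u)}{1-H_M(w,u)}\quad\text{if }H_M(w,u)<1,
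\]
and put $\Psi(w,u)=\infty$ otherwise. The set $\{H_M\le1\}$ is compact, and the numerator does not vanish where $H_M=1$. So $\Psi$ extends to a continuous fiberwise map between the fiberwise one point compactifications of $\im P_M$ and $\im Q_M$.

Over $w=*$ all sites use the base point. The numerator is then linear, and it is injective by Lemma \ref{base}. The two fibers have equal dimension by Theorem \ref{index}, so it is an isomorphism. Since $H_M(*,0)=0$, the point $0$ is the only preimage of $0$ in this fiber, and the local degree there is $\pm1$.

As $W$ is connected, $\Psi$ has degree $\pm1$ on every fiber. By Dold's theorem \cite{Do} it is a fiber homotopy equivalence. Thus $J([\im P_M]-[\im Q_M])=0$, and Theorem \ref{index} finishes the proof.
\end{proof}

Confined families can obviously be pulled back along pointed maps. The next result allows stable maps. It represents a stable map by a moving finite set of parameter values, and takes the direct sum of the corresponding equations.

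\begin{proposition}\label{stable}
Let $g$ be a stable map from a complex $X'$ to a complex $X$. If $\zeta$ is the class of a confined family over $X$, then $g^*\zeta$ is the class of a confined family over $X'$. The same holds for zero-free families.
\end{proposition}

\begin{proof}
\emph{Step 1: labelled cubes.}
Represent $g$ by a map $S^n\wedge X'\to S^n\wedge X$, with $n$ a positive multiple of $8$. A little cube is an embedding $\kappa$ of $[0,1]^n$ in itself which is a product of increasing affine maps. It defines a collapse map $\kappa^!$ of $S^n=[0,1]^n/\partial$, equal to $\kappa^{-1}$ on the image of $\kappa$ and to $*$ elsewhere.

Let $C_nX$ be the space of finite sets $\{(\kappa_\nu,\la_\nu)\}$ of little cubes with disjoint interiors and labels $\la_\nu\in X$, where a cube labelled by $*$ is deleted. Such a set defines the map $S^n\to S^n\wedge X$ which equals $t\mapsto\kappa_\nu^!(t)\wedge\la_\nu$ on the $\nu$-th cube and $*$ elsewhere. Since $X$ is connected, May's approximation theorem \cite[Theorem 6.1]{Ma} says that the resulting map $C_nX\to\Omega^n(S^n\wedge X)$ is a weak equivalence. We may therefore assume that $g$ comes from a pointed map $X'\to C_nX$, written $z\mapsto\{(\kappa_\nu,\la_\nu)\}$.

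Choose a pointed map $\pi\colon X\to X$, homotopic to the identity, which sends an open neighborhood $\mathcal U$ of $*$ to $*$. Replace the family and $h$ by their pullbacks under $\pi$. They are then independent of $\la$ on $\mathcal U$. Choose a continuous $\omega\colon X\to[0,1]$ which vanishes near $*$ and equals $1$ outside $\mathcal U$.

Call a cube \emph{active} if its label lies in the support of $\omega$. The least side length of the active cubes, taken to be $1$ if there are none, is a positive lower semicontinuous function on $C_nX$. On the compact space $X'$ it is therefore at least some $4\delta>0$.

Choose points $t_1,\dots,t_m$ which are $\delta$-dense in $[0,1]^n$. Let $w(\kappa)\in\R^m$ list their distances from the complement in $\R^n$ of the image of $\kappa$, and put
\[
v(\kappa)=w(\kappa)/\max\{|w(\kappa)|,\delta\}.
\]
This vector depends continuously on $\kappa$. For each $z$, the vectors $v_\nu=v(\kappa_\nu)$ of the active cubes have norm one and disjoint supports, so they are orthonormal. From now on $\nu$ runs over the active cubes.

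\smallskip
\emph{Step 2: the direct sum.}
For a configuration $u$ with values in $\R^d\otimes\R^m$, write $u=u_\perp+\sum_\nu u_\nu\otimes v_\nu$, with $u_\perp$ orthogonal to all the $v_\nu$. Define
\begin{align}
\tilde P(z)&=P(*)\otimes1+\sum_\nu\bigl(P(\la_\nu)-P(*)\bigr)\otimes v_\nu v_\nu^{\mathsf T},\label{sum}\\
\tilde\Phi(z,u)&=(\Phi(*,\cdot)\otimes1)u+\sum_\nu\bigl(\Phi(\la_\nu,u_\nu)-\Phi(*,u_\nu)\bigr)\otimes v_\nu,\notag\\
\tilde h(z,u)&=\max\Bigl\{\frac{c\,|u(0)|}{2\sqrt m},\ \max_\nu\omega(\la_\nu)h(\la_\nu,u_\nu)\Bigr\},\notag
\end{align}
and define $\tilde Q$ like $\tilde P$. The $\nu$-th term of each formula vanishes when $\omega(\la_\nu)=0$, so these objects are continuous. At $z=*$ there are no cubes. Hence $(\tilde P,\tilde Q,\tilde\Phi)$ is a stationary family, and $\tilde h$ satisfies $(C1)$.

At each $z$, the new family is the orthogonal sum of the old equations at the points $\la_\nu$ and of copies of the equation at $*$. Let $u$ be a zero. By Lemma \ref{base}, $u_\perp=0$, and $u_\nu=0$ whenever $\la_\nu\in\mathcal U$. For the other cubes, $u_\nu$ is a zero at $\la_\nu$ and $\omega(\la_\nu)=1$.

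Suppose that $\tilde h(z,\tau_lu)\le1$ for all $l$. Then $(C1)$ and $(C2)$ give $h(\la_\nu,u_\nu)<1$ and $|u_\nu(0)|\le1/c$ for every $\nu$. So $|u(0)|\le\sqrt m/c$, and $\tilde h(z,u)<1$. The new family is therefore confined. The same description shows that it is zero-free if the old one is.

\smallskip
\emph{Step 3: its class.}
For any compact space $Y$, pullback under $\pi$ followed by \eqref{sum} is a $C(Y)$-linear algebra homomorphism
\[
\Gamma\colon C(Y\times X,\cA_D)\to C(Y\times X',M_m(\cA_D)).
\]
The new family has class $\Gamma_*\zeta$. Take $Y=S^n$, and let $\mathsf b$ generate $\KO(S^n)$. By $C(Y)$-linearity, $\Gamma_*(\mathsf b\times\zeta)=\mathsf b\times\Gamma_*\zeta$. Write $\mathsf b\times\zeta=[N]-[N_0]$, where $N$ is an idempotent over $S^n\wedge X$ and $N_0=N(*)$. Then
\[
(\Gamma N)(t,z)=N_0\otimes1_m+\sum_\nu\bigl(N(t\wedge\pi\la_\nu)-N_0\bigr)\otimes v_\nu v_\nu^{\mathsf T}.
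\]

In the $\nu$-th term replace $t$ by $((1-s)\,\mathrm{id}+s\kappa_\nu)^!(t)$, for $0\le s\le1$. This is a homotopy of idempotents. At $s=1$ at most one term is nonzero at each point $(t,z)$, because the cubes have disjoint interiors.

We may therefore add one more block $N_0$ and rotate all the $v_\nu$ to the last basis vector of $\R^{m+1}$, again through idempotents. The result is
\[
(N_0\otimes1_m)\oplus\bigl(N\circ(1\wedge\pi)\circ g\bigr).
\]
Hence $\mathsf b\times\Gamma_*\zeta=g^*(\mathsf b\times\zeta)=\mathsf b\times g^*\zeta$. By Bott periodicity, $\Gamma_*\zeta=g^*\zeta$.
\end{proof}

\begin{theorem}\label{obstruction}
The class $\zeta$ of a confined family over any complex $X$ satisfies $J(\zeta)=0$.
\end{theorem}

\begin{proof}
Suppose that $J(\zeta_I)\ne0$, and let $j=|I|$. Lemma \ref{detect} gives a stable map $g$ from some $S^j\wedge W$ to $X$ with $J(g^*\zeta_I)\ne0$. By Proposition \ref{stable}, $g^*\zeta$ is the class of a confined family over $S^j\wedge W$. Since $(g^*\zeta)_I=g^*\zeta_I$, this contradicts Proposition \ref{modulation}.
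\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{A}]
If the component of $\cT_0$ in $\cS_R$ missed $Z$, Proposition \ref{reduction} would give a confined family with class $\xi$. Theorem \ref{obstruction} would then give $J(\xi)=0$. So the component meets $Z$, and every solution in $Z$ has amplitude $R$.

Part [i] follows because, for each $R$, this component lies in the component of $\cT_0$ in $\cS$. Part [ii] follows from Lemma \ref{reduced}.
\end{proof}

For the converse we apply a fiber homotopy equivalence site by site, in the moving frame provided by the pump.

\begin{lemma}\label{realize}
Let $W$ be a complex, let $\eta\in\KO(W)$ satisfy $J(\eta)=0$, and let $|I|=j$. Then $\eta\beta_I$ is the class of a zero-free family over $S^j\wedge W$.
\end{lemma}

\begin{proof}
Write $\eta=[E_0]-[E_1]$, where $E_0,E_1\subset W\times\R^d$ have positive rank and there is a fiber homotopy equivalence $\phi\colon S(E_0)\to S(E_1)$. Let $p_0,p_1$ be the orthogonal projections onto $E_0,E_1$.

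A map of spheres of degree $\pm1$ is homotopic to a linear isometry. So we may assume that $\phi_w$ is a linear isometry for $w$ in a neighborhood of $*$. Choose a continuous $\chi\colon W\to[0,1]$ supported in that neighborhood, with $\chi(*)=1$. On $E_0$ put
\[
\gamma_w(v)=|v|\,\bigl(\chi(w)+(1-\chi(w))|v|\bigr)\,\phi_w(v/|v|),\qquad\gamma_w(0)=0 .
\]
This map vanishes only at $0$, is linear for $w=*$, and differs from the linear map $\chi(w)\phi_w$ by $O(|v|^2)$.

Let $\gamma_w\circ p_0$ act on $\ell^\infty(\R^d)$ at each site separately. Define
\begin{gather*}
P=e_I\otimes p_0,\qquad Q=e_I\otimes p_1,\\
\Phi\bigl((y,w),\cdot\bigr)=(U_I(y)\otimes1)\circ\gamma_w\circ p_0\circ(U_I(y)^*\otimes1).
\end{gather*}
Maps acting site by site commute with translations, so \eqref{pump} shows that $\Phi$ is well defined over $C^j\times W$. If $u$ is a zero, then $u'=(U_I^*\otimes1)u$ has values in $E_0$ and $\gamma_w(u')=0$. Hence $u=(U_I\otimes1)u'=0$. The family is thus zero-free, and its class is
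\[
\eta[e_I]=\sum_{I'\subset I}\eta\beta_{I'}.
\]

A product of complexes splits stably into the smash products of its factors. Let $g'$ be the stable inclusion of the top summand $S^j\wedge W$ into $C^j\times W$. It annihilates the classes pulled back from proper subproducts, so $g'^*(\eta[e_I])=\eta\beta_I$. Now apply Proposition \ref{stable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We first show that $\xi$ is a sum of classes $g^*(\eta\beta_I)$, where $g$ is a stable map from $\Lambda$ to $S^{|I|}\wedge W$ and $J(\eta)=0$. If $\Lambda$ is a $D$-fold suspension, this holds with $g$ the identity.

In the other case, each $\xi_I$ is a sum of stable pullbacks of classes in groups $\KO^j(S^q)$, where $j=|I|\le q+3$. Each of these classes satisfies \eqref{J}. If $q<j$, the group is zero. If $q=j$, the group is $\Z$ and $\psi^r=1$, so the class is zero. If $q>j$, take $W=S^{q-j}$.

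By Lemma \ref{realize}, Proposition \ref{stable} and passage to direct sums, there is a zero-free family $(P,Q,\Phi)$ over $\Lambda$ with $[P]-[Q]=\xi=[P_-]-[P_+]$. Hence, for a suitable identity block $1$, some continuous family of kernels $\Theta$ gives isomorphisms
\[
\Theta\colon\im(P_-\oplus Q\oplus1)\to\im(P_+\oplus P\oplus1).
\]
Put $B=P\oplus1$ and $b=2B$, and define
\begin{gather*}
F_n=a_{-\infty}\oplus b\quad(n<0),\qquad F_n=a_{+\infty}\oplus b\quad(n>0),\\
F_0=(\iota_+\oplus B)\circ\Theta\circ\bigl(\rho_-\oplus(Q\circ\Phi\circ P)\oplus1\bigr).
\end{gather*}
This system satisfies $(A1)$, $(A2)$ and $(A4)$, and its unstable projections are $\Pi_\pm\oplus B$.

Let $\xx$ be a bounded trajectory. Then $x_n\in\im(\Pi_-\oplus B)$ for $n\le0$, and $x_1\in\Ker(\Pi_+\oplus B)$. But $F_0$ takes its values in $\im(\Pi_+\oplus B)$, so $F_0(x_0)=x_1=0$. Since the family is zero-free, $F_0$ vanishes on $\im(\Pi_-\oplus B)$ only at $0$. Thus $x_0=0$ and $\xx=\oo$.

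Finally, the system is linear at $\la_0$, so it also satisfies $(A3)$.
\end{proof}

\section{Example}

Take $D=1$, $\Lambda=\R/2\pi\Z$ and $V=\C^2$, regarded as $\R^4$. Fix $k_*$ with $k_*/\pi$ irrational, and put
\[
\mathbf n(\theta,k)=\bigl(\sin\theta,\ \sin(k-k_*),\ \cos\theta+\cos(k-k_*)-1\bigr).
\]
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Let $H(\theta)$ be the complex linear, nearest neighbor operator which acts on plane waves $e^{ikl}v$ by the matrix $\sum_\nu\mathbf n_\nu\sigma_\nu$. This matrix has eigenvalues $\pm|\mathbf n|$, and
\[
|\mathbf n|^2=1+2(1-\cos\theta)(1-\cos(k-k_*))\in[1,9].
\]
Hence $(A2)$ holds for the system
\[
a_n(\theta)=1-\tfrac14\sigma_3\quad(n<0),\qquad a_n(\theta)=1+\tfrac14H(\theta)\quad(n\ge0).
\]

The map $\mathbf n/|\mathbf n|$ takes the value $(0,0,1)$ only at $(0,k_*)$, which is a regular point. So the positive eigenline $L$ has Chern number $\pm1$. The bundle $E^u(+\infty)$ is the sum of $L$ and the pullback of $\bar L$ under $k\mapsto-k$, and these two have the same Chern number. The bundle $E^u(-\infty)$ is trivial. Therefore $c_{\{1\}}=\pm2$, and $J(\xi)\ne0$ by Corollary \ref{spheres}.

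A bounded trajectory of the linear system has $x_0(l)=(0,z(l))$ and $\Pi_+x_0=0$. The vector $(0,1)$ is orthogonal to $L$ only at $(0,k_*)$. So the Fourier transform of $z$ vanishes if $\theta\ne0$, and is supported at $k_*$ if $\theta=0$. Nonzero bounded trajectories thus exist only for $\theta=0$, and they have $z(l)=z(0)e^{ik_*l}$.

Now let $g\colon(\R^4)^3\to\R^4$ be any continuous map with $g(v)=o(|v|)$, for instance a real polynomial map without constant and linear terms. The coupled map lattice
\begin{multline*}
x_{n+1}(l)=(a_n(\theta)x_n)(l)\\
+2^{-|n|}(1+\cos\theta)\,g\bigl(x_n(l-1),x_n(l),x_n(l+1)\bigr)
\end{multline*}
satisfies $(A1)$--$(A4)$ for all $R$, with $\la_0=\pi$. By Theorem \ref{A}, it has a connected set of homoclinic solutions which contains the trivial branch and solutions of every amplitude.

This conclusion cannot be reached by applying the Fredholm theory to spatially periodic configurations. For each period, the asymptotic bundles of the restricted system are complex, and hence orientable. Indeed, for $g=0$ the nontrivial solutions are exactly the waves found above, and none of them is periodic or decaying in space.

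Every other class $[P]-[P(\la_0)]\in K_D(\Lambda)$ also occurs as $\xi$: take $a_n=2P(\la)$ for $n<0$ and $a_n=2P(\la_0)$ for $n\ge0$. In particular, there are loops of systems on $\Z^5$ for which $c_{\{1,\dots,5\}}$ is any even integer and all other components of $\xi$ vanish. Theorem \ref{A} applies to their nonlinear perturbations of the kind just described whenever that integer is not a multiple of $48$.

\end{document}
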